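# The identity minus one point: a short proof that $\mathcal M_\infty$ is not fully abstract for the resource λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Breuvart's theorem that the relational model $\mathcal M_\infty$ is not fully abstract for the resource λ-calculus. We compute the interpretation of one term $X$ in all extensional relational graph models at once. In $\mathcal M_\infty$ it is the interpretation of the identity with one point removed. In a second model it is exactly the interpretation of the identity. Since the second model is adequate, no context distinguishes $X$ from the identity.

## 1. Introduction

Bucciarelli, Carraro, Ehrhard and Manzonetto [4, 5] proved that the relational model $\mathcal M_\infty$ of [6] is fully abstract for the resource λ-calculus extended with *tests*. They conjectured that it remains so without tests. Breuvart [1, 2] refuted this.

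**Theorem (Breuvart).** *There are two closed terms of the resource λ-calculus that are observationally equivalent but have different interpretations in $\mathcal M_\infty$.*

**The known proof.** Breuvart [1] uses a fixed-point combinator to build a term $A$ that behaves like an infinite sum, with one summand for each arity. The argument has three parts.

1. A context lemma reduces arbitrary contexts to applicative ones. Unfolding $A$ modulo η then shows that the identity $I$ is observationally below $A$.
2. A coinductive argument in the calculus with tests shows that a certain test succeeds on $I$ and diverges on $A$.
3. The full abstraction theorem for tests transfers this separation to $\mathcal M_\infty$.

The theorem follows by comparing $A$ with $A+I$. The published account of the result is [2]; our detailed comparison is with [1]. We know of no proof other than Breuvart's.

**What is new.** We give a different counterexample, chosen so that its observational equivalence with $I$ is *an equality in another model*. One calculation (Proposition 2) then gives both the equivalence and the separation. The proof needs no context lemma, tests, full abstraction theorem, η-conversion, Taylor expansion, confluence or standardisation. It also gives a sharper conclusion: the two interpretations differ in exactly one point.

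The only tool is the standard counting argument showing that a term converges if and only if it is typable (Lemma 1). We prove it in full in Section 4, so the proof relies on no external result. The new argument is Section 3.

**Credits.** The use of a recursive sum over all arities is Breuvart's, and the point $[*]::*$ that we remove is the one detected by his test. The counting argument is due to de Carvalho [7] and, for the resource calculus, to Pagani and Ronchi Della Rocca [9]. Relational graph models were introduced by Manzonetto and Ruoppolo [8]. Infinite η-expansions of the identity are used in [3] to compare them as models of the pure λ-calculus.

## 2. Definitions

### The calculus

We use the calculus of [1]. Terms are given by

$$M,N ::= x \mid \lambda x.M \mid M[N_1,\dots,N_n;N^!] \mid M+N \mid 0 \qquad (n\ge 0).$$

In the *bag* $[N_1,\dots,N_n;N^!]$, the $N_i$ form a multiset of *linear* arguments and $N$ is the *reusable* argument. We write $MN$ for $M[\,;N^!]$, associating to the left, and $I$ for $\lambda x.x$.

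The sum is associative and commutative with unit $0$. Whether it is idempotent does not matter here. Abstraction and application distribute over finite sums, including $0$, in every position except under $!$. Thus every term is a finite sum of *simple* terms, which have no $+$ or $0$ outside a $!$.

Ordinary substitution is written $M\{N/x\}$. Linear substitution $M\langle N/x\rangle$ is defined as follows, writing $M'$ for $M\langle N/x\rangle$. We set $x'=N$ and $y'=0$ for $y\neq x$. The operation commutes with $\lambda y$ (avoiding capture), $+$ and $0$, and

$$
\begin{aligned}
(L_0[L_1,\dots,L_n;L^!])' ={}& L_0'[L_1,\dots,L_n;L^!]+\sum_{i=1}^n L_0[L_1,\dots,L_i',\dots,L_n;L^!]\\
&+L_0[L_1,\dots,L_n,L';L^!].
\end{aligned}\tag{1}
$$

Reduction is generated by the following rule, where $x$ is not free in the bag:

$$(\lambda x.M)[N_1,\dots,N_n;N^!]\ \to\ M\langle N_1/x\rangle\cdots\langle N_n/x\rangle\{N/x\}.$$

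A simple term is *outer normal* if it has no redex outside a $!$. Equivalently, it has the form $\lambda x_1\dots x_p.\,yP_1\cdots P_q$, where all linear arguments in the bags $P_j$ are outer normal. A term *converges* if it reduces to a sum with an outer normal summand. In [1] this reduction must follow the outer-head strategy. The proof of Lemma 1 works with or without that restriction.

Terms $M$ and $N$ are *observationally equivalent*, written $M\equiv N$, if for every context $C$ the term $C(M)$ converges exactly when $C(N)$ does.

### The models

A *model* is a nonempty set $D$ with a bijection $(a,\alpha)\mapsto a::\alpha$ from $\mathcal M_f(D)\times D$ to $D$. Here $\mathcal M_f(D)$ is the set of finite multisets over $D$, and $::$ associates to the right. These are the extensional relational graph models.

The model $\mathcal M_\infty$ is defined inductively. Its elements are the sequences $(a_1,a_2,\dots)$ of finite multisets over $\mathcal M_\infty$ in which all but finitely many entries are empty. The operation $::$ prepends an entry, and $*=([\,],[\,],\dots)$.

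As in the appendix of [1], we present the interpretation by typing rules. An environment $\Gamma$ maps variables to finite multisets over $D$, almost all empty. Environments are added pointwise, and the notation $\Gamma,x:a$ presupposes $\Gamma(x)=[\,]$. The rules are

$$
\frac{}{x:[\alpha]\vdash x:\alpha}
\qquad
\frac{\Gamma,x:a\vdash M:\alpha}{\Gamma\vdash\lambda x.M:a::\alpha}
\qquad
\frac{\Gamma\vdash M_i:\alpha}{\Gamma\vdash M_1+M_2:\alpha}\ (i=1\text{ or }2)
$$

$$
\frac{\Gamma\vdash M:[\beta_1,\dots,\beta_m]::\alpha\qquad \Delta_i\vdash N_i:\beta_i\quad(1\le i\le m)}
{\Gamma+\Delta_1+\dots+\Delta_m\vdash M[N_1,\dots,N_n;N^!]:\alpha}
$$

In the last rule $m\ge n$, and $N_i$ stands for $N$ when $i>n$. There is no rule for $0$.

The *size* of a derivation is its number of application rules. We write $\Gamma\vdash_k M:\alpha$ if there is a derivation of size $k$. The identifications between terms preserve this relation, because each linear position has exactly one premise and the sum rule costs nothing.

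Two further facts are immediate from the rules.

- If $x$ is not free in $M$ and $\Gamma\vdash M:\alpha$, then $\Gamma(x)=[\,]$.
- *Compositionality:* if $M$ and $N$ have the same typings $(\Gamma,\alpha)$, then so do $C(M)$ and $C(N)$.

The interpretation of a closed term is $[\![M]\!]_D=\{\alpha\in D\mid\ \vdash M:\alpha\}$. The model $D$ is *fully abstract* if, for closed terms, $M\equiv N$ is equivalent to $[\![M]\!]_D=[\![N]\!]_D$.

**Lemma 1.** *The following hold in every model.*

*(a) If $R$ is a redex with contractum $R'$, then $\Gamma\vdash_k R:\alpha$ if and only if $k\geq1$ and $\Gamma\vdash_{k-1}R':\alpha$.*

*(b) A term converges if and only if it is typable.*

The proof is in Section 4.

## 3. Proof of the theorem

Define

$$G=\lambda wxy.\,x[y;y^!],\qquad F=\lambda wxy.\,ww(xy),\qquad W=G+F,\qquad X=WW.$$

Then $X=GW+FW$ is a sum of two redexes, whose contracta are

$$\lambda xy.\,x[y;y^!]\qquad\text{and}\qquad\lambda xy.\,X(xy).\tag{2}$$

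Informally, $X$ is an η-expansion of the identity which insists that its input eventually use an argument.

In any model, an element $\alpha$ unfolds uniquely as $a_1::a_2::a_3::\cdots$. Call $\alpha$ *live* if some $a_i$ is nonempty. Thus $a::\beta$ is live exactly when $a\neq[\,]$ or $\beta$ is live. Write $\widehat\alpha=[\alpha]::\alpha$, so that

$$[\![I]\!]_D=\{\widehat\alpha\mid\alpha\in D\}.$$

**Proposition 2.** *In every model, $[\![X]\!]_D=\{\widehat\alpha\mid\alpha\in D\text{ is live}\}$.*

*Proof.* The typings of $xy$ are exactly

$$x:[a::\beta],\ y:a\ \vdash\ xy:\beta,$$

with $a$ and $\beta$ arbitrary. Those of $x[y;y^!]$ are the same, restricted to $a\ne[\,]$. This gives two facts about the terms in (2).

- **(A)** The types of $\lambda xy.\,x[y;y^!]$ are exactly the $\widehat{a::\beta}$ with $a\neq[\,]$.
- **(B)** A derivation for $\lambda xy.\,X(xy)$ contains a smaller derivation for $X$. If the latter has type $\widehat\beta=[\beta]::\beta$, then $xy$ is typed exactly once, with type $\beta$. The possible resulting types are then exactly the $\widehat{a::\beta}$ with $a$ arbitrary.

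By Lemma 1(a), $\vdash_k X:\gamma$ holds exactly when one of the terms in (2) has type $\gamma$ by a derivation of size $k-1$.

For the inclusion $\subseteq$, use induction on $k$. For the first term, (A) gives $\gamma=\widehat\alpha$ with $\alpha$ live. For the second, the inner derivation for $X$ has type $\widehat\beta$ with $\beta$ live, by induction. So (B) gives $\gamma=\widehat{a::\beta}$, and $a::\beta$ is live.

For the inclusion $\supseteq$, let $\alpha=a::\beta$ be live, and use induction on the position of its first nonempty multiset. If $a\ne[\,]$, apply (A). Otherwise $\widehat\beta\in[\![X]\!]_D$ by induction, and (B) applies. ∎

**Proof of the theorem.** In $\mathcal M_\infty$ the only element that is not live is $*$. Hence

$$[\![X]\!]_{\mathcal M_\infty}=[\![I]\!]_{\mathcal M_\infty}\setminus\{[*]::*\}\ \neq\ [\![I]\!]_{\mathcal M_\infty}.$$

Now make $\mathbb N$ into a model. Put $[\,]::n=2n+1$, and enumerate the countably many pairs $(a,n)$ with $a\neq[\,]$ bijectively by the even numbers. Every even number is live, and $2n+1$ is live if $n$ is. By induction, every number is live. Hence

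$$[\![X]\!]_{\mathbb N}=[\![I]\!]_{\mathbb N}.$$

By compositionality, $C(X)$ and $C(I)$ have the same typings in $\mathbb N$, for every context $C$. By Lemma 1(b), one converges exactly when the other does. So $X\equiv I$. ∎

## 4. Proof of Lemma 1

Fix a model. Ordinary substitution replaces all the axioms for $x$ in a derivation, and linear substitution replaces exactly one. The next lemma says this precisely.

**Lemma 3.** *Suppose $x$ is not free in $N$.*

*(i) $\Theta\vdash_k M\{N/x\}:\alpha$ if and only if, for some $r\ge0$, there are judgments*

$$\Gamma,x:[\beta_1,\dots,\beta_r]\vdash_{k_0}M:\alpha,\qquad \Delta_i\vdash_{k_i}N:\beta_i\quad(1\le i\le r)$$

*with $\Theta=\Gamma+\sum_i\Delta_i$ and $k=k_0+\dots+k_r$.*

*(ii) $\Theta\vdash_k M\langle N/x\rangle:\alpha$ if and only if there are judgments*

$$\Gamma+(x:[\beta])\vdash_{k_0}M:\alpha,\qquad\Delta\vdash_{k_1}N:\beta$$

*with $\Theta=\Gamma+\Delta$ and $k=k_0+k_1$.*

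*Proof.* We use induction on $M$.

If $M=x$, both sides of each equivalence say that $\Theta\vdash_k N:\alpha$. If $M$ is another variable, then (i) holds with $r=0$ and both sides of (ii) are false. If $M=0$, all sides are false.

Both substitutions commute with sums and abstractions, so in these cases we apply the induction hypothesis to the single premise of the rule. The bound variable is chosen distinct from $x$ and not free in $N$, so the environments for $N$ do not involve it.

Let $M=L_0[L_1,\dots,L_n;L^!]$. The application rule has one premise for each $L_j$ and any number of premises for $L$. It adds their environments, and its size is one plus the sum of their sizes.

For (i), apply the induction hypothesis to every premise. The multiset $[\beta_1,\dots,\beta_r]$ is the sum of the multisets that the premises assign to $x$, and the judgments for $N$ are distributed among the premises accordingly.

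For (ii), the distinguished $\beta$ on the right-hand side comes from the environment of one premise, say for the term $K$. By induction, that premise together with the judgment for $N$ can be exchanged for a premise for $K\langle N/x\rangle$ of the same type, and conversely. If the premise is the one for $L_j$, the exchange yields exactly the judgments for the summand of (1) containing $L_j'$. If it is one of the premises for $L$, it yields exactly the judgments for the last summand of (1), where that copy has become a linear argument. ∎

**Proof of Lemma 1(a).** Let $R=(\lambda x.M)[N_1,\dots,N_n;N^!]$, and put $N_i=N$ for $i>n$. Since $::$ is injective, the rules show that $\Theta\vdash_kR:\alpha$ holds exactly when, for some $m\geq n$, there are judgments

$$\Gamma,x:[\beta_1,\dots,\beta_m]\vdash_{k_0}M:\alpha,\qquad\Delta_i\vdash_{k_i}N_i:\beta_i\quad(1\le i\le m)$$

with $\Theta=\Gamma+\sum_i\Delta_i$ and $k-1=k_0+\dots+k_m$.

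Now apply Lemma 3(i) once and Lemma 3(ii) $n$ times to $R'=M\langle N_1/x\rangle\cdots\langle N_n/x\rangle\{N/x\}$, noting that every $\Delta_i(x)$ is empty. This gives the same condition for $\Theta\vdash_{k-1}R':\alpha$. ∎

**Proof of Lemma 1(b).** *Convergent terms are typable.* By (a) and compositionality, reduction does not change the typings of a term. So it suffices to type an outer normal term $\lambda x_1\dots x_p.\,yP_1\cdots P_q$, which we do by induction on the term. Choose a typing of each linear argument, and let $a_j$ be the multiset of types chosen in $P_j$. Give the head occurrence of $y$ the type $a_1::\cdots::a_q::\alpha$, for any $\alpha\in D$. Then use the application rule $q$ times, with no premises for the reusable arguments, and the abstraction rule $p$ times.

*Typable terms converge.* Suppose $\Gamma\vdash_kM:\alpha$, and use induction on $k$. Some simple summand $S$ of $M$ satisfies $\Gamma\vdash_kS:\alpha$. If $S$ is outer normal, we are done.

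Otherwise $S=C(R)$ for a redex $R$ outside every $!$. We may take any such redex, in particular one selected by the outer-head strategy. Since each linear position has exactly one premise, the derivation contains exactly one subderivation for this occurrence of $R$. Replacing it according to (a) gives $\Gamma\vdash_{k-1}C(R'):\alpha$. By induction $C(R')$ converges, and hence so does $M$. ∎

This completes the proof of the theorem.

## 5. The other forms of the theorem

The variants stated or announced in [1] also follow.

**Preorders.** The term $I$ is observationally below $X$, but $[\![I]\!]_{\mathcal M_\infty}\not\subseteq[\![X]\!]_{\mathcal M_\infty}$. So inequational full abstraction fails as well.

**Terms without sums.** Borrowing the shape of the bag in Breuvart's term, let

$$Y=(\lambda w.ww)[G;F^!].$$

This term contains neither $+$ nor $0$. It is a redex with contractum $Z=GF+F[G;F^!]$. In turn, $Z$ is a sum of two redexes with contracta $\lambda xy.\,x[y;y^!]$ and $\lambda xy.\,Z(xy)$. This is the only property of the closed term $X$ used in Proposition 2. Hence $[\![Y]\!]_D=[\![Z]\!]_D=[\![X]\!]_D$ in every model, and $Y,I$ is a counterexample without sums.

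**Models that are fully abstract for tests.** The introduction of [1] states that no model that is fully abstract for the calculus with tests is fully abstract for the calculus without them. Since $X\equiv I$, it suffices to separate these two terms by a test.

In that calculus $\tau$ distributes over sums, $\epsilon$ is the successful test, and there are rules $\tau(\bar\tau(Q))\to Q$ and $\tau(\lambda y.M)\to\tau(M\{0/y\})$. For $e=\bar\tau(\epsilon)$ we have $\tau(Ie)\to^*\epsilon$. On the other hand, for every closed $E$, head reduction gives

$$\tau(XE)\ \to^+\ \tau(\lambda y.\,E[y;y^!])+\tau(\lambda y.\,X(Ey))\ \to^+\ 0+\tau(X(E\,0)).$$

The last test has the same form as the first. So the head reduction of $\tau(Xe)$ never produces $\epsilon$, and the test separates $X$ from $I$.
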